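\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=2.2em}

\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\one}{\mathbf 1}

\title{Endpoint Gagliardo-Nirenberg inequalities and weak Bakry-\'Emery estimates on Sierpinski carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
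Alonso Ruiz and Baudoin derived Gagliardo-Nirenberg and Trudinger-Moser inequalities for heat semigroup based Sobolev spaces under the hypothesis of an $L^p$ pseudo-Poincar\'e inequality. We remove this hypothesis on every generalized Sierpinski carpet, in the whole range $1\le p<\infty$. The endpoint $p=1$ is new, and there the optimal exponents are determined by the topological Hausdorff dimension. Together with an improved H\"older estimate for the semigroup, this proves for these spaces a conjecture of Alonso Ruiz, Baudoin, Chen, Rogers, Shanmugalingam and Teplyaev. We also show that the critical weak Bakry-\'Emery estimate, which was the expected route to the endpoint, is false on the standard carpet.
\end{abstract}

\tableofcontents

\section{Introduction}

On a fractal without a usable gradient, Sobolev and BV functions can be defined through the heat semigroup $P_t$. In the approach of \cite{I,III,AB}, the $L^p$ norm of the gradient is replaced by a $p$-variation $\Var_{p,\E}(f)$, which measures the oscillation of $f$ in the limit $t\to0$ at a critical rate $t^{\alpha_p}$.

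\medskip

The main theorem of P.~Alonso Ruiz and F.~Baudoin \cite{AB}, based on the method of \cite{BCLS}, gives the Gagliardo-Nirenberg inequalities for this variation under two assumptions. The first is an upper bound on the heat kernel. The second is the pseudo-Poincar\'e inequality
\[
(\mathrm{PPI}_p)\qquad \|P_tf-f\|_p\le Ct^{\alpha_p}\Var_{p,\E}(f),
\]
which is much harder to check. For $p>1$, it is now known on nested fractals \cite{GYZ}, on generalized Sierpinski carpets above the conformal dimension \cite{Yang}, and on the standard carpet \cite{MS}. Very recently M.~Murugan \cite{Mur} proved the underlying discrete Poincar\'e inequality on all generalized carpets for $1<p<\infty$. His argument gains a factor $2^{-(p-1)/p}$ from one scale to the next, and this gain disappears at $p=1$.

\medskip

The case $p=1$ is the one that contains the isoperimetric inequality. In \cite{III,AB}, and for graphs in \cite{ABC}, it is reached through a H\"older estimate for $P_t$, the weak Bakry-\'Emery condition $wBE(\kappa)$. One needs this estimate at the critical value $\kappa=d_W(1-\alpha_1)$, where $d_W$ is the walk dimension. It holds on nested fractals. For generalized carpets, \cite[Conjecture 5.4]{III} predicts that
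\begin{equation}\label{conj}
\alpha_1=\frac{d_H-d_{tH}+1}{d_W}\qquad\text{and}\qquad wBE(\kappa)\text{ holds for some }\kappa>(d_W-d_H)_+,
\end{equation}
where $d_H$ and $d_{tH}$ are the Hausdorff and topological Hausdorff dimensions. The inequality $\ge$ in the first statement was noted in \cite{III}. Whether the critical estimate holds is \cite[Open Question 5.5]{III}; see also \cite[Section 2.6]{BCCK}.

\medskip

We prove $(\mathrm{PPI}_p)$ on every generalized carpet for all $1\le p<\infty$, and we prove both statements in \eqref{conj}. In particular, with no further assumption,
\[
\|f\|_{d_H/(d_{tH}-1)}\le C\,\Var_{1,\E}(f),
\]
and the exponent is optimal. The proof is the same for all $p$, does not rely on \cite{Mur}, and gives a discrete Poincar\'e inequality with an explicit constant independent of $p$. Its main new step is to choose a random point on a random crossing of the carpet and to fold the part of the crossing around that point at every scale. On the graphs of the standard examples, related isoperimetric and cut estimates were obtained in \cite{GP,GS}. Finally, we show that the critical weak Bakry-\'Emery estimate fails on the standard carpet, so the endpoint could not have been reached by the method of \cite{III,AB}.

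\medskip

Section~\ref{S:frame} recalls the setting and shows by an example that $(\mathrm{PPI}_p)$ cannot be dropped in general Dirichlet spaces. Section~\ref{S:PPI} proves it on carpets (Theorem~\ref{T:WM}). Section~\ref{S:GN} deduces the functional inequalities (Theorem~\ref{T:GN}) and identifies the exponents at $p=1$ (Theorem~\ref{T:BV}). Section~\ref{S:wBE} contains the positive and the negative result on $wBE(\kappa)$ (Theorems~\ref{T:lower} and~\ref{T:fail}), and ends with what remains open.

\subsection*{Notations}

The positive constants $c,C$ may depend on the space and on the exponents, but never on a function or a scale. We write $A\simeq B$ for $cB\le A\le CB$, and $\|\cdot\|_r$ for the norm of $L^r(X,\mu)$ or of $\ell^r$. The conjugate exponent of $p$ is $q\in(1,\infty]$.

\section{Framework, basic definitions and preliminaries}\label{S:frame}

\subsection{Heat semigroup based Sobolev and BV classes}

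Let $(X,\mu,\E,\mathcal F)$ be a Dirichlet space whose semigroup $P_t$ is conservative and has a kernel $p_t$. For $1\le p<\infty$ and $f\in L^p$, put
\[
\N_t(f)=\int_X\int_X|f(x)-f(y)|^pp_t(x,y)\,d\mu(x)\,d\mu(y),\qquad \|f\|_{p,\alpha}=\sup_{t>0}t^{-\alpha}\N_t(f)^{1/p}.
\]
Let $\mathbf B^{p,\alpha}$ be the space of $f\in L^p$ with $\|f\|_{p,\alpha}<\infty$, and let $\alpha_p$ be the supremum of the $\alpha$ for which it contains a non-constant function. Following \cite{AB}, set
\[
W^{1,p}(\E)=\mathbf B^{p,\alpha_p},\qquad BV(\E)=W^{1,1}(\E),\qquad \Var_{p,\E}(f)=\liminf_{t\to0^+}t^{-\alpha_p}\N_t(f)^{1/p}.
\]
Condition $(\mathrm{PPI}_p)$ is required for all $t>0$ and $f\in W^{1,p}(\E)$. When $X$ has a metric $d$ and a walk dimension $d_W$, condition $wBE(\kappa)$ means that
\begin{equation}\label{wBE}
|P_tf(x)-P_tf(y)|\le C\Big(\frac{d(x,y)}{t^{1/d_W}}\Big)^{\kappa}\|f\|_\infty
\end{equation}
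for all $t>0$, $x,y\in X$ and $f\in L^\infty$. The case $\kappa=d_W(1-\alpha_1)$ is the condition $(\mathrm G_\infty)$ of \cite{AB}.

\begin{theorem}[{\cite[Section 4.1]{AB}}]\label{T:AB}
Assume $(\mathrm{PPI}_p)$, and that $p_t\le Ct^{-\beta}$ for all $t>0$. Consider, for $f\in W^{1,p}(\E)$, the inequality
\begin{equation}\label{GN}
\|f\|_r\le C\,\Var_{p,\E}(f)^\theta\|f\|_s^{1-\theta},\qquad \frac1r=\theta\Big(\frac1p-\frac{\alpha_p}\beta\Big)+\frac{1-\theta}s .
\end{equation}
\begin{enumerate}
\item It holds for $r=p(1+\alpha_p/\beta)$, $s=1$ and $\theta=p/r$.
\item If $p\alpha_p<\beta$, it holds for all $r,s\in[1,\infty]$ and $\theta\in(0,1]$ related as in \eqref{GN}.
\item If $p\alpha_p>\beta$, it holds for $r=\infty$ and all $1\le s<\infty$.
\item If $p\alpha_p=\beta$ and $p>1$, then $\int_X(e^{c|f|^{p/(p-1)}}-1)\,d\mu\le C\|f\|_1$ whenever $\Var_{p,\E}(f)=1$.
\end{enumerate}
\end{theorem}

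Heat kernel bounds alone, even two-sided Gaussian ones, do not imply these inequalities.

\begin{example}
Let $1\le p<2$ and $p-1<a<b<1$. Put $\omega(s)=s^a/\log(e/s)$ for $0<s\le1$ and $\omega(s)=s^b$ for $s\ge1$. On $\mathbb R$, take $d\mu=\omega(||x|-1|)\,dx$ and $\E(f,f)=\int|f'|^2d\mu$. The weight is an $A_2$ weight, so two-sided Gaussian bounds hold \cite{Stu}. Since $\mu(B(x,r))\ge cr^{1+b}$, we have $p_t\le Ct^{-(1+b)/2}$. For $f=\one_{[-1,1]}$ the Gaussian bounds give
\[
\N_t(f)\simeq t^{(1+a)/2}/\log(1/t)\qquad(t\to0).
\]
Let $\alpha>(1+a)/2p$. Then $\alpha>1/2$, so a function in $\mathbf B^{p,\alpha}$ is constant on each component of $\mathbb R\setminus\{\pm1\}$. The last estimate excludes jumps at $\pm1$. Hence $\alpha_p=(1+a)/2p$, and $f$ is a non-zero element of $W^{1,p}(\E)$ with $\Var_{p,\E}(f)=0$. Thus \eqref{GN} fails.
\end{example}

\subsection{Generalized Sierpinski carpets}

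Let $D\ge2$ and $L\ge3$, let $\G$ be the symmetry group of the cube $[0,1]^D$, and let $S\subset\{0,\dots,L-1\}^D$ have $N$ elements. We make the assumptions of \cite{BB99,BBKT}, in the form used in \cite{Mur}:
\begin{itemize}[leftmargin=2em]
\item \emph{Symmetry and connectedness.} $S$ is $\G$-invariant, and connected for the nearest neighbor relation.
\item \emph{Non-diagonality.} Any $s,s'\in S$ with $|s-s'|_\infty=1$ are joined in $S$ by a nearest neighbor path of length $|s-s'|_1$.
\item \emph{Borders included.} $\{0,\dots,L-1\}\times\{0\}^{D-1}\subset S$.
\end{itemize}
Let $K$ be the non-empty compact set with $K=\bigcup_{s\in S}L^{-1}(K+s)$. From now on, $X=\bigcup_{j\ge0}L^jK$ is the unbounded carpet, $d$ is the $\ell^\infty$ distance, and $\mu$ is the Hausdorff measure of dimension $d_H=\log N/\log L$, normalized by $\mu(K)=1$. The sets $K$ and $X$ are path connected and locally path connected, and $K$ contains the edges of the unit cube.

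We equip $X$ with the Brownian motion of Barlow and Bass \cite{BB92,BB99}. With $\beta=d_H/d_W$, $d_W\ge2$ and $\Phi=(d(x,y)^{d_W}/t)^{1/(d_W-1)}$, its kernel satisfies
\begin{equation}\label{HK}
c_1t^{-\beta}e^{-c_2\Phi}\le p_t(x,y)\le c_3t^{-\beta}e^{-c_4\Phi},\qquad t>0,\quad x,y\in X.
\end{equation}
Sections~\ref{S:PPI} and~\ref{S:GN} use nothing else about the Dirichlet form.

For $k\in\mathbb Z$, the set $X$ is the union of a family $\Q_k$ of translates of $L^{-k}K$, called \emph{$k$-cells}. Each has measure $N^{-k}$ and is the trace on $X$ of a cube of the grid $L^{-k}\mathbb Z^D$. We denote by $\widetilde Q$ the concentric closed cube three times as large as that of $Q$. Two $k$-cells \emph{touch} if they intersect. They are \emph{adjacent}, written $Q\sim Q'$, if their cubes share a $(D-1)$-dimensional face. Paths and connected sets of cells always refer to adjacency.

We identify the $n$-cells in $K$ with the words in $S^n$, on which $\G$ acts letter by letter. The $(k+n)$-cells in $Q\in\Q_k$ are written $Qw$ with $w\in S^n$.

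The $k$-cells containing a given point form a connected set. For the first generation in $K$ this is non-diagonality. It passes to the next generation because the children of two adjacent cells are mirror images in their common face, and it extends to $X$ by scaling. Consequently:
\begin{equation}\label{conn}
\begin{minipage}{0.86\textwidth}
The $k$-cells meeting a connected subset of $X$ form a connected set. Two touching cells are joined by a path of at most $2^D$ cells with a common point.
\end{minipage}
\end{equation}

\section{Pseudo-Poincar\'e inequalities}\label{S:PPI}

We prove the following stronger property, introduced in \cite{I} and often called weak monotonicity.

\begin{theorem}\label{T:WM}
Let $X$ be a generalized Sierpinski carpet and $1\le p<\infty$. Then $W^{1,p}(\E)$ is dense in $L^p$, and
\[
\|f\|_{p,\alpha_p}\le C\,\Var_{p,\E}(f)\qquad\text{for every }f\in L^p.
\]
In particular $(\mathrm{PPI}_p)$ holds.
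\end{theorem}

The proof has three parts. We first find the scaling factor of the $p$-energy, then prove a discrete Poincar\'e inequality, and finally pass to the heat kernel.

\subsection{Webs and their modulus}

The use of reflections to connect paths and to compare moduli at different scales goes back to \cite{BB90,BK}; see also \cite{AE}. It is convenient here to work with fully symmetric sets.

\begin{definition}
A \emph{web} in $S^n$ is a connected $\G$-invariant set of cells that touches the boundary of $[0,1]^D$, and hence all of its faces. A path of $(k+n)$-cells is a \emph{$k$-crossing} if it touches two consecutive parallel hyperplanes of the grid $L^{-k}\mathbb Z^D$. We write $\sigma_k(Qw)=w$ for $Q\in\Q_k$.
\end{definition}

\begin{lemma}\label{L:web}
\begin{enumerate}
\item If $B$ is a connected set of $k$-cells and $A$ is a web, then $BA=\{Qa:Q\in B,\ a\in A\}$ is connected.
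\item If $\gamma$ is a $k$-crossing, then $\G\sigma_k(\gamma)$ is a web.
\item A path of $(k+n)$-cells that starts in $Q\in\Q_k$ and touches $\partial\widetilde Q$ contains a $k$-crossing made of cells contained in $\widetilde Q$ but not in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each $QA$ is connected. If $Q\sim Q'$, a cell of $QA$ touching the common face is adjacent to its mirror image, which lies in $Q'A$.

(ii) Fold the grid onto one of its cubes by successive reflections in the grid hyperplanes. This sends $Qw$ to a point of $\G w$, and adjacent cells to adjacent or equal cells. The image $\gamma'$ of $\gamma$ is therefore connected, touches two opposite faces $\{x_i=0\}$ and $\{x_i=1\}$, and satisfies $\G\gamma'=\G\sigma_k(\gamma)$.

Let $\tau$ be the reflection in $\{x_i=1/2\}$ or in $\{x_i=x_l\}$, $l\ne i$. The path $\gamma'$ goes from one closed side of the mirror to the other, so it contains a cell $w$ with $\tau w=w$ or $\tau w\sim w$. Hence $\gamma'\cup\tau\gamma'$ is connected. These reflections generate $\G$, so $\G\gamma'$ is connected.

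(iii) Stop the path at its first cell touching $\partial\widetilde Q$, say on a face orthogonal to the $i$-th axis. Keep the part that follows its last cell whose $i$-th coordinate is in the range of $Q$.
\end{proof}

Define
\[
M_n=\min\Big\{\|\varrho\|_p^p\ :\ \varrho\colon S^n\to[0,\infty),\ \ \sum_{a\in A}\varrho(a)\ge1\text{ for every web }A\Big\}.
\]
By convexity there is a $\G$-invariant minimizer $\varrho_n$. Lemma~\ref{L:web}(ii) shows that every $k$-crossing $\gamma$ made of $(k+n)$-cells satisfies
\begin{equation}\label{cross}
|\G|\sum_{R\in\gamma}\varrho_n(\sigma_kR)\ge1 .
\end{equation}
For a random web $A$, write $\eta_A(w)=\mathbb P(w\in A)$. The minimax theorem gives
\begin{equation}\label{dual}
M_n^{-1/p}=\max_{\varrho\ge0,\ \|\varrho\|_p\le1}\ \min_{A\text{ web}}\ \sum_{a\in A}\varrho(a)=\min_{A\text{ random web}}\|\eta_A\|_q .
\end{equation}

\begin{lemma}\label{L:mult}
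There is $M=M(p)\in(0,NL^{-p}]$ such that $cM^n\le M_n\le M^n$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Let $A\subset S^k$ and $A'\subset S^n$ be independent random webs that are optimal in \eqref{dual}. Then $AA'$ is a web and $\eta_{AA'}(vw)=\eta_A(v)\eta_{A'}(w)$. Hence $M_{k+n}\ge M_kM_n$.

Conversely, for $k\ge1$, $u\in S^k$ and $w\in S^n$, put
\[
\varrho(uw)=|\G|\,\varrho_n(w)\sum_{v\in S^k,\ v\text{ touches }u}\varrho_k(v).
\]
Let $A\subset S^{k+n}$ be a web. Its prefixes of length $k$ form a web $A_0$. For $v\in A_0$, the set $A$ contains a path from $v$ to $\partial\widetilde v$, since $\widetilde v$ has side at most $1$. By Lemma~\ref{L:web}(iii) and \eqref{cross}, $\sum_A\varrho\ge\sum_{A_0}\varrho_k\ge1$. Thus $M_{k+n}\le(3^D|\G|)^pM_kM_n$.

Fekete's lemma now gives the two-sided bound. A web has at least $L^n$ cells, so the test function $\varrho=L^{-n}$ gives $M\le NL^{-p}$.
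\end{proof}

\subsection{A discrete Poincar\'e inequality}

For a function $F$ on $\Q_{k+n}$ let $|\nabla F|(R)=\max_{R'\sim R}|F(R)-F(R')|$. For $Q\in\Q_k$ let $\|\nabla F\|_Q$ be the $\ell^p$ norm of $w\mapsto|\nabla F|(Qw)$ on $S^n$. If $R$ and $R'$ belong to a connected set $B$, then
\begin{equation}\label{path}
|F(R)-F(R')|\le\sum_{R''\in B}|\nabla F|(R'').
\end{equation}

\begin{proposition}\label{P:PI}
Let $1\le p<\infty$ and $F\colon\Q_{k+n}\to\mathbb R$. There are numbers $c_Q$, $Q\in\Q_k$, such that
\begin{align}
\Big(N^{-n}\sum_{x\in S^n}|F(Qx)-c_Q|^p\Big)^{1/p}&\le\frac{|\G|N}{L-1}\,M_n^{-1/p}\,\|\nabla F\|_Q,\label{PI}\\
|c_Q-c_{Q'}|&\le M_n^{-1/p}\big(\|\nabla F\|_Q+\|\nabla F\|_{Q'}\big)\qquad\text{if }Q\sim Q'.\label{NB}
\end{align}
\end{proposition}

\begin{proof}
Let $A\subset S^n$ be an optimal random web and $\eta=\eta_A$. Choose in $A$ a simple path $\gamma$ from the face $\{x_1=0\}$ to the face $\{x_1=1\}$. Divide $S^n$ into layers $0,\dots,L^n-1$ according to the first coordinate. Let $I$ be a uniform random layer, independent of $\gamma$, and let $z=z_1\cdots z_n$ be the first cell of $\gamma$ in layer $I$. We set
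\[
c_Q=\mathbb E\,F(Qz).
\]
If $Q\sim Q'$, then $Qz$ and $Q'z$ lie in the connected set $QA\cup Q'A$. Taking expectations in \eqref{path} and using H\"older's inequality gives \eqref{NB}.

To prove \eqref{PI}, fix $1\le m\le n$. For $0\le j<L^m$, let $\gamma_{m,j}$ be the part of $\gamma$ from its first visit to layer $jL^{n-m}$ to its first visit to layer $(j+1)L^{n-m}-1$. These $L^m$ subpaths are disjoint $m$-crossings. The index $J=\lfloor I/L^{n-m}\rfloor$ is uniform and independent of $\gamma$, and $z\in\gamma_{m,J}$. By Lemma~\ref{L:web}(ii),
\[
A_m=\G\sigma_m(\gamma_{m,J})
\]
is a web in $S^{n-m}$, and it contains $z_{m+1}\cdots z_n$. Since the subpaths are disjoint, $\mathbb P(w\in\gamma_{m,J})\le L^{-m}\eta(w)$ for every $w\in S^n$. Therefore
\[
\eta_{A_m}(a)\le L^{-m}\sum_{\tau\in\G}\sum_{v\in S^m}\eta\big(v\,\tau(a)\big),
\]
and the inequalities of Minkowski and H\"older give
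\begin{equation}\label{gain}
\|\eta_{A_m}\|_q\le|\G|\,L^{-m}N^{m/p}\,\|\eta\|_q .
\end{equation}

Given $x=x_1\cdots x_n\in S^n$, we pass from $z$ to $x$ one letter at a time, through the words $y_m=x_1\cdots x_mz_{m+1}\cdots z_n$. Both $y_{m-1}$ and $y_m$ belong to $x_1\cdots x_{m-1}SA_m$, which is connected by Lemma~\ref{L:web}(i). Summing \eqref{path} over $m$ and taking expectations, we obtain
\begin{align*}
|F(Qx)-c_Q|&\le\sum_{m=1}^n\ \sum_{s\in S}\ \sum_{a\in S^{n-m}}\eta_{A_m}(a)\,|\nabla F|(Qx_1\cdots x_{m-1}sa)\\
&\le\sum_{m=1}^nN^{1/q}\,\|\eta_{A_m}\|_q\,\|\nabla F\|_{Qx_1\cdots x_{m-1}} .
\end{align*}
For the uniform probability measure on $S^n$, the $L^p$ norm of $x\mapsto\|\nabla F\|_{Qx_1\cdots x_{m-1}}$ is $N^{-(m-1)/p}\|\nabla F\|_Q$. By \eqref{gain}, the left side of \eqref{PI} is thus at most
\[
|\G|N\sum_{m\ge1}L^{-m}\,\|\eta\|_q\,\|\nabla F\|_Q .
\]
Since $\|\eta\|_q=M_n^{-1/p}$, this is \eqref{PI}.
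\end{proof}

\subsection{From discrete energies to the heat kernel}

The passage to the limit follows the scheme of \cite{KZ,MS}. For $f\in L^p$ set
\[
\D_k(f)=N^{2k}\!\!\sum_{\substack{Q,Q'\in\Q_k\\ Q\cap Q'\ne\emptyset}}\int_Q\int_{Q'}|f(x)-f(y)|^p\,d\mu(x)\,d\mu(y),\qquad [f]=\sup_{k\in\mathbb Z}M^{-k}\D_k(f).
\]
Each $\D_k^{1/p}$ is a continuous seminorm on $L^p$.

\begin{lemma}\label{L:disc}
\begin{enumerate}
\item For every $f\in L^p$, $[f]\le C\liminf_{n\to\infty}M^{-n}\D_n(f)$.
\item For every $k\in\mathbb Z$ and $Q\in\Q_k$ there is $u_Q$ with $\one_Q\le u_Q\le\one_{\widetilde Q}$ a.e.\ and $[u_Q]\le CM^{-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be constant on $n$-cells and let $j\le n$. Join touching $j$-cells as in \eqref{conn}, and apply Proposition~\ref{P:PI} and Lemma~\ref{L:mult}. This gives
\begin{equation}\label{coarse}
M^{-j}\D_j(F)\le CM^{-n}\sum_{R\in\Q_n}|\nabla F|(R)^p .
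\end{equation}

(i) Let $F_n$ be the function obtained by averaging $f$ over $n$-cells. By Jensen's inequality, the sum in \eqref{coarse} for $F=F_n$ is at most $\D_n(f)$. Since $F_n\to f$ in $L^p$, the claim follows.

(ii) For $n>k$, give weight $|\G|\varrho_{n-k}(\sigma_kR)$ to each $n$-cell $R$ contained in $\widetilde Q$ but not in $Q$, and weight $0$ to the others. Let $\ell(R)$ be the least total weight of a path from $Q$ to $R$, and let $F_n=(1-\ell)_+$. By Lemma~\ref{L:web}(iii) and \eqref{cross}, $\one_Q\le F_n\le\one_{\widetilde Q}$.

The values of $F_n$ on adjacent cells differ by at most the larger of their weights. Hence $\sum|\nabla F_n|^p\le CM^{n-k}$, and \eqref{coarse} gives $M^{-j}\D_j(F_n)\le CM^{-k}$ for $j\le n$. Take for $u_Q$ a weak-$*$ limit point of $(F_n)$ in $L^\infty$. The bounds pass to the limit because $\D_j$ is convex and continuous on $L^p$.
\end{proof}

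\begin{proof}[Proof of Theorem~\ref{T:WM}]
Define $w_p\ge p$ by $L^{w_p}=N/M$. Let $L^{-n-1}<t^{1/d_W}\le L^{-n}$. The lower bound in \eqref{HK} gives $p_t\ge cN^n$ on pairs of touching $n$-cells, so
\[
\N_t(f)\ge cN^{-n}\D_n(f)\ge c\,t^{w_p/d_W}M^{-n}\D_n(f).
\]
Points at distance less than $L^{j-n}$ lie in touching $(n-j)$-cells. The upper bound in \eqref{HK} therefore gives
\[
\N_t(f)\le C\sum_{j\ge0}e^{-cL^j}N^nN^{-2(n-j)}\D_{n-j}(f)\le CL^{-nw_p}[f]\sum_{j\ge0}e^{-cL^j}N^jL^{jw_p}\le Ct^{w_p/d_W}[f].
\]
Combining these bounds with Lemma~\ref{L:disc}(i), we find
\begin{equation}\label{equiv}
\sup_{t>0}t^{-w_p/d_W}\N_t(f)\simeq[f]\simeq\liminf_{t\to0^+}t^{-w_p/d_W}\N_t(f).
\end{equation}

If $f\in\mathbf B^{p,\alpha}$ with $p\alpha>w_p/d_W$, the last quantity vanishes and $f$ is constant. On the other hand, the functions $u_Q$ are non-constant and satisfy $[u_Q]<\infty$. Hence
\begin{equation}\label{alpha}
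\alpha_p=\frac{w_p}{p\,d_W},
\end{equation}
and \eqref{equiv} is the asserted inequality. For a cell $Q$, the functions $\max\{u_R:R\in\Q_n,\ R\subset Q\}$ belong to $W^{1,p}(\E)$ and tend to $\one_Q$ in $L^p$. This proves density. Finally, $\|P_tf-f\|_p^p\le\N_t(f)$ by Jensen's inequality, which gives $(\mathrm{PPI}_p)$.
\end{proof}

\section{Gagliardo-Nirenberg, Trudinger-Moser and Morrey inequalities}\label{S:GN}

\subsection{The whole range of exponents}

\begin{theorem}\label{T:GN}
On every generalized Sierpinski carpet and for every $1\le p<\infty$, the conclusions (i)--(iv) of Theorem~\ref{T:AB} hold with $\beta=d_H/d_W$. The relation between $r$, $s$ and $\theta$ in \eqref{GN} is necessary. If $p\alpha_p>\beta$, then every $f\in W^{1,p}(\E)$ has a version such that
\[
|f(x)-f(y)|\le C\,d(x,y)^{d_W\alpha_p-d_H/p}\,\Var_{p,\E}(f),\qquad x,y\in X.
\]
\end{theorem}

\begin{proof}
The hypotheses of Theorem~\ref{T:AB} follow from \eqref{HK} and Theorem~\ref{T:WM}. For $Q\in\Q_k$, Lemma~\ref{L:disc}(ii), \eqref{equiv} and \eqref{alpha} give
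\[
\|u_Q\|_r\simeq N^{-k/r},\qquad \Var_{p,\E}(u_Q)\le CN^{-k(1/p-\alpha_p/\beta)}.
\]
Letting $k\to\pm\infty$ shows that the relation is necessary. The last inequality is proved in \cite[Section 5.1]{AB}, under Ahlfors regularity and \eqref{HK}, with $\|f\|_{p,\alpha_p}$ in place of the variation. Theorem~\ref{T:WM} allows us to replace one by the other.
\end{proof}

\subsection{The case $p=1$}

The topological Hausdorff dimension $d_{tH}$ of $X$ is the infimum of the numbers $s$ such that $X$ has a basis of open sets whose boundaries have Hausdorff dimension at most $s-1$, see \cite{BBE}. Boundaries of subsets of $X$ are taken relative to $X$, and $\mathcal H^s$ denotes Hausdorff measure.

\begin{theorem}\label{T:BV}
On every generalized Sierpinski carpet, $d_{tH}=1+\log M(1)/\log L>1$ and
\[
\alpha_1=\frac{d_H-d_{tH}+1}{d_W}.
\]
Every $f\in BV(\E)$ satisfies $\|f\|_{d_H/(d_{tH}-1)}\le C\,\Var_{1,\E}(f)$, and no other Lebesgue exponent is possible. Every bounded Borel set $E$ satisfies
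\[
c\,\mu(E)^{(d_{tH}-1)/d_H}\le\Var_{1,\E}(\one_E)\le C\,\mathcal H^{d_{tH}-1}(\partial E).
\]
\end{theorem}

By the density statement in Theorem~\ref{T:WM}, $\alpha_1$ is also the critical exponent for density in $L^1$, which is the one used in \cite[Conjecture 5.4]{III}.

For the rest of this section $p=1$, and we put $\nu=\log M/\log L$. Since borders are included, $S^n$ contains $2^{(D-1)n}$ disjoint straight $0$-crossings. By \eqref{cross} and Lemma~\ref{L:mult},
\begin{equation}\label{nu}
2^{D-1}\le M\le N/L,\qquad\text{so that}\qquad 0<\nu\le d_H-1 .
\end{equation}

\begin{lemma}\label{L:per}
Every bounded Borel set $E$ satisfies $[\one_E]\le C\,\mathcal H^\nu(\partial E)$.
\end{lemma}

\begin{proof}
Assume that the right side is finite and let $\delta>0$. Cover the compact set $\partial E$ by finitely many open sets $U_i$ of diameters $r_i\in(0,\delta]$, with $\sum r_i^\nu\le\mathcal H^\nu(\partial E)+\delta$. Cover each $U_i$ by at most $2^D$ cells with side in $(r_i,Lr_i]$. Let $Q_1,\dots,Q_m$ be all these cells and set
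\[
f=\one_E\prod_{j}(1-u_{Q_j}).
\]
For large $n$, the union of two touching $n$-cells either lies in $\bigcup U_i$ or misses $\partial E$. In the first case $f=0$ a.e.\ on it. In the second case $\one_E$ is constant on it, because it is connected. Hence $\D_n(f)\le\sum_j\D_n(u_{Q_j})$ for large $n$, and Lemma~\ref{L:disc} gives $[f]\le C\sum r_i^\nu$.

Also $\|f-\one_E\|_1\le C\sum r_i^{d_H}$, which tends to $0$ with $\delta$. We conclude by the lower semicontinuity of $[\,\cdot\,]$ on $L^1$.
\end{proof}

\begin{lemma}\label{L:basis}
$d_{tH}\le1+\nu$.
\end{lemma}

\begin{proof}
Fix $m\ge1$. By \eqref{cross}, there are at most $|\G|M^m$ disjoint paths in $S^m$ joining two given opposite faces. By Menger's theorem, some set $T_0$ of at most $|\G|M^m$ cells meets all such paths. The set $T=\G T_0$ is invariant and meets every web. By Lemma~\ref{L:web}(ii), it meets $\sigma_k(\gamma)$ for every $k$ and every $k$-crossing $\gamma$ made of $(k+m)$-cells.

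Let $x\in X$ and $k\in\mathbb Z$. Let $Z_0$ be the set of $k$-cells meeting the sphere of center $x$ and radius $10L^{-k}$, and define
\[
Z_{j+1}=\{Q't\ :\ t\in T,\ Q'\in\Q_{k+jm}\text{ touches a cell of }Z_j\}.
\]
Let $Z$ be the compact set of limit points of sequences $(z_j)$ with $z_j$ in a cell of $Z_j$. All these cells are at distance at least $6L^{-k}$ from $x$. The set $Z$ lies within $3L^{-k-jm}$ of the cells of $Z_j$, and $\#Z_j\le C(3^D\#T)^j$. Therefore
\[
\dim_HZ\le\nu+\frac{\log(3^D|\G|^2)}{m\log L}.
\]

Let $\Gamma$ be a curve in $X$ from $x$ to the complement of $B(x,20L^{-k})$. It meets a cell of $Z_0$. Suppose that it meets $Q\in Z_j$. Since $x\notin\widetilde Q$, \eqref{conn} shows that the $(k+(j+1)m)$-cells meeting $\Gamma$ contain a path from $Q$ to $\partial\widetilde Q$. By Lemma~\ref{L:web}(iii), one of them belongs to $Z_{j+1}$. By induction and compactness, $\Gamma$ meets $Z$.

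It follows that the component of $x$ in $X\setminus Z$ is an open neighborhood of $x$, contained in $B(x,20L^{-k})$, with boundary in $Z$. These neighborhoods form a basis. It remains to let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:BV}]
By \eqref{alpha}, $\alpha_1=(d_H-\nu)/d_W<\beta$. Theorem~\ref{T:GN} with $\theta=1$ gives $\|f\|_{d_H/\nu}\le C\Var_{1,\E}(f)$, and shows that no other exponent is possible. Together with \eqref{equiv} and Lemma~\ref{L:per}, this yields
\[
c\,\mu(E)^{\nu/d_H}\le\Var_{1,\E}(\one_E)\le C\,\mathcal H^\nu(\partial E).
\]
In particular, the boundary of a non-empty bounded open set has dimension at least $\nu$. Hence $d_{tH}\ge1+\nu$, and equality follows from Lemma~\ref{L:basis}.
\end{proof}

\subsection{Examples}

In the standard carpet $2^n$ cells of $S^n$ meet the hyperplane $\{x_1=1/2\}$, and in the Menger sponge $4^n$ do. These cells meet every web. With \eqref{nu}, this gives $M(1)=2$ and $M(1)=4$ respectively. The optimal $L^1$ Sobolev inequalities are therefore
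\[
\|f\|_3\le C\,\Var_{1,\E}(f)\quad\text{(carpet)},\qquad \|f\|_{\log20/\log4}\le C\,\Var_{1,\E}(f)\quad\text{(sponge)}.
\]

\section{Weak Bakry-\'Emery estimates}\label{S:wBE}

This section uses the following known facts about the Brownian motion $W$ on $X$.
\begin{itemize}[leftmargin=2em]
\item The elliptic Harnack inequality holds at all scales, and $\mathbb P_z(\sup_{s\le t}d(W_s,z)\ge r)\le C\exp(-c(r^{d_W}/t)^{1/(d_W-1)})$, see \cite{BB99}.
\item For some $\kappa'>0$ and all $t,x,y,w$, by \cite{BB99},
\begin{equation}\label{holder}
|p_t(x,w)-p_t(y,w)|\le Ct^{-\beta}\big(d(x,y)/t^{1/d_W}\big)^{\kappa'}.
\end{equation}
\item $t|\partial_tp_t|$ satisfies an upper bound of the form \eqref{HK}, see \cite{Dav}.
\item If $d_W>d_H$, then $W$ is recurrent and $\E$ is a resistance form on the extended Dirichlet space $\mathcal F_e$. In particular $\mathcal F_e/\mathbb R$ is a Hilbert space, and $|u(x)-u(y)|^2\le Cd(x,y)^{d_W-d_H}\E(u,u)$ for $u\in\mathcal F_e$, see \cite{BB92,BB99,Kig}.
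\end{itemize}

\subsection{Beyond the resistance exponent}

The next theorem completes the proof of \eqref{conj}.

\begin{theorem}\label{T:lower}
Every generalized Sierpinski carpet satisfies $wBE(\kappa)$ for some $\kappa>(d_W-d_H)_+$.
\end{theorem}

\begin{lemma}\label{L:ann}
There is $A>1$ such that any two points at distance $s$ from a point $x\in X$ are joined by a curve in $\{z\in X:s/A\le d(x,z)\le As\}$.
\end{lemma}

\begin{proof}
Choose $\ell=L^{-k}$ with $2\ell<s\le2L\ell$. The two points lie in $k$-cells $Q,Q'$ at distance at least $\ell$ from $x$. By \eqref{conn}, applied a bounded number of generations earlier, $Q$ and $Q'$ are joined by a path of boundedly many $k$-cells.

The edges of the cubes in this path lie in $X$. They form a $2$-connected graph, since the graph of each cube is $2$-connected and adjacent cubes share at least two vertices. The edges meeting $B(x,\ell/4)$ intersect pairwise, so they have a common endpoint. After deleting that vertex, the graph still joins $Q$ to $Q'$, and it avoids the ball. Finally, $Q$ and $Q'$ are path connected.
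\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
Estimate \eqref{holder} implies $wBE(\kappa)$ for every $0<\kappa<\kappa'$. Indeed, we may assume $d(x,y)\le t^{1/d_W}$. The left side of \eqref{holder} is then also at most $Ct^{-\beta}\exp(-cd(x,w)/t^{1/d_W})$, and we take a weighted geometric mean of the two bounds and integrate in $w$. This settles the case $d_W\le d_H$.

Assume now that $\gamma=d_W-d_H>0$. Fix $x\ne y$ and put $r=d(x,y)$. Let $G\in\mathcal F_e$ satisfy $\E(G,u)=u(x)-u(y)$ for all $u\in\mathcal F_e$. By the Markov property, $G(y)\le G\le G(x)$, and $G(x)-G(y)=\E(G,G)\le Cr^\gamma$. Moreover, $G$ is harmonic off $\{x,y\}$.

For $s>r$, let $\phi(s)$ be the oscillation of $G$ on $\{d(x,\cdot)\ge s\}$. By recurrence and optional stopping, it equals the oscillation on the sphere $\{d(x,\cdot)=s\}$. Let $s>2Ar$. Apply the Harnack inequality to $G-\inf G$ and $\sup G-G$, where the extrema are over $\{d(x,\cdot)\ge s/2A\}$, along the curves of Lemma~\ref{L:ann}. We get $\phi(s)\le(1-c)\phi(s/2A)$. Hence there are $\varepsilon\in(0,1)$, independent of $x$ and $y$, and a number $G_\infty$ such that
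\[
|G(z)-G_\infty|\le Cr^{\gamma}\big(r/d(x,z)\big)^{\varepsilon},\qquad z\ne x.
\]

Let $u=p_t(\cdot,w)$ and let $\Delta$ be the generator. Then $\|\Delta u\|_\infty\le Ct^{-1-\beta}$ and $\|\Delta u\|_1\le Ct^{-1}$. The bounded function $G-G_\infty$ is a limit, a.e.\ and in energy, of uniformly bounded elements of $\mathcal F$. It follows that
\[
u(x)-u(y)=-\int_X(G-G_\infty)\,\Delta u\,d\mu .
\]
Splitting the integral at distance $t^{1/d_W}$ from $x$, we obtain
\[
|u(x)-u(y)|\le Cr^{\gamma+\varepsilon}t^{-1-\varepsilon/d_W}=Ct^{-\beta}\big(r/t^{1/d_W}\big)^{\gamma+\varepsilon}.
\]
This is \eqref{holder} with $\kappa'=\gamma+\varepsilon$.
\end{proof}

\subsection{Failure at the critical exponent}

\begin{theorem}\label{T:fail}
On the standard Sierpinski carpet there is
\[
\kappa_0<d_W(1-\alpha_1)=d_W-d_H+d_{tH}-1
\]
such that \eqref{wBE} fails for every $\kappa>\kappa_0$, even when $t$ is restricted to an arbitrarily short interval $(0,t_0)$. In particular $(\mathrm G_\infty)$ is false.
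\end{theorem}

The idea is as follows. A horizontal current must cross the line $\{x=1/2\}$ through $2^k$ cells of generation $k$, and $(\mathrm G_\infty)$ would force it to be shared almost evenly among them. We show that cells next to a long wall receive too little, so that some other cells receive too much. This last step is in the spirit of the dimension drop for harmonic measure on Cantor sets \cite{Car}.

Points of the plane are now written $(x,y)$. Let $K_n\subset[0,1]^2$ be the union of the $8^n$ squares of generation $n$; the squares removed to form it are its \emph{holes}. Let $h_n$ minimize $\int_{K_n}|\nabla h|^2$ subject to $h=0$ on $\{x=0\}$ and $h=1$ on $\{x=1\}$, and let $1/R_n$ be the minimum. We use three results of Barlow and Bass \cite{BB89,BB90,BB92,BB99}.
\begin{itemize}[leftmargin=2em]
\item There is $\rho>1$ with $R_n\simeq\rho^n$ and $d_W=\log(8\rho)/\log3$. By Theorem~\ref{T:BV}, it follows that $d_W(1-\alpha_1)=\log(2\rho)/\log3$.
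\item Let $X_n$ be the union of the squares of all $n$-cells of $X$. Reflecting Brownian motion on $X_n$ satisfies the elliptic Harnack inequality at all scales, uniformly in $n$.
\item After linear time changes and along a subsequence, these processes $W^n$ converge in law to $W$, for every starting point in $X$.
\end{itemize}

Call a function \emph{admissible} if it is continuous, belongs to $H^1$, and is constant on each hole of $K_n$. The field $R_n\nabla h_n$, extended by zero to the holes, is divergence free. It therefore equals $(\partial_yV_n,-\partial_xV_n)$ for an admissible $V_n$, with
\[
V_n(x,0)=0,\qquad V_n(x,1)=1,\qquad \int|\nabla V_n|^2=R_n .
\]

We say that an admissible function $U$ on a strip $[0,1]\times[a,b]$ is \emph{co-harmonic} if $\int\nabla U\cdot\nabla\varphi=0$ for every admissible $\varphi$ vanishing on the two horizontal sides. Testing with truncations shows that such a function attains its extrema on these sides.

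The function $V_n$ is co-harmonic on $[0,1]^2$. Indeed, after extending $h_n$ to an $H^1$ function on the square, $\int\nabla V_n\cdot\nabla\varphi=R_n\int dh_n\wedge d\varphi$. This vanishes by Stokes' theorem, since $\varphi=0$ on the horizontal sides and $h_n$ is constant on the vertical ones. Thus $V_n$ is the unique admissible minimizer of the Dirichlet integral with its boundary values, and
\[
V_n(1-x,y)=V_n(x,y),\qquad V_n(x,1-y)=1-V_n(x,y),\qquad 0\le V_n\le\tfrac12\ \text{ for }y\le\tfrac12 .
\]
For $k\le n$, the function $V_{n,k}(x,y)=V_{n-k}(3^kx\bmod1,\,3^ky)$ is co-harmonic on the strip $\Sigma_k=[0,1]\times[0,3^{-k}]$, and equals $1/2$ on its middle line.

The first lemma makes strict the bound $\rho\le3/2$ of \cite{BB90}.

\begin{lemma}\label{L:res}
$R_{n+1}\le(\frac32-\frac1{64})R_n$ for all $n\ge0$.
\end{lemma}

\begin{proof}
We use rescaled coordinates in each square of side $1/3$, and write $V=V_n$ and $V^*(x,y)=V_n(y,x)$. Let $U$ equal $V/2$ on the three bottom squares, $1/2$ on the middle row, and $(1+V)/2$ on the three top squares. Its energy is $\frac32R_n$.

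Let $\varphi$ equal $\varphi_1=\min(1-V^*,V)$ on the lower left square, $\min(1-V^*,1-V)$ on the square above it, and $0$ elsewhere. It is admissible for $K_{n+1}$, vanishes on the horizontal sides, and has energy at most $4R_n$.

The function $\varphi_1(x,y)+\varphi_1(1-x,y)-V(x,y)$ vanishes for $y=0$ and $y=1$. Since $V$ is co-harmonic and symmetric, $\int\nabla V\cdot\nabla\varphi_1=R_n/2$. Hence $\int\nabla U\cdot\nabla\varphi=R_n/4$. The competitor $U-\varphi/16$ thus has energy at most $(\frac32-\frac1{32}+\frac1{64})R_n$.
\end{proof}

\begin{lemma}\label{L:wall}
There is $\zeta<1/2$ such that $V_n(1/2,3^{-k})\le C\zeta^k$ for all $0\le k\le n$.
\end{lemma}

With $\zeta=1/2$, this is the conjugate counterpart of the strip comparison in \cite[Lemma 2.6]{Mur}. The point is the strict inequality.

\begin{proof}
Let $n\ge2$. The function
\[
U(x,y)=\tfrac12-V_n(x,y)-V_n(x,\tfrac13-y)
\]
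is co-harmonic on $\Sigma_1$ and symmetric about the line $\{y=1/6\}$. It is non-negative, because it is so on the horizontal sides. Let $a$ and $b$ be its minimum and maximum on $\{y=1/6\}$, where $U=\frac12-2V_n$.

\emph{Step 1: $b\ge1/192$.} By the maximum principle, $V_n\ge(\frac12-b)V_{n,1}$ for $0\le y\le1/6$. Both functions vanish on the bottom side, so their normal derivatives there satisfy the same inequality. Integrate it over the bottom side and use $\partial_yV_n=R_n\partial_xh_n$. We get $R_n\ge3(\frac12-b)R_{n-1}$, and Lemma~\ref{L:res} gives the claim.

\emph{Step 2: $a\ge e^{-21}b$.} We adapt the classical two-dimensional proof of Harnack's inequality. Let $\Pi=[0,1]\times[\frac19,\frac29]$. Let $\chi$ equal $V_{n,2}$ on $\Sigma_2$ and $1$ on $\Pi$, and extend it to $\Sigma_1$ by symmetry about $\{y=1/6\}$. Testing $U$ against $\chi^2/(U+\delta)$, with $\delta>0$, gives
\[
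\int_\Pi|\nabla\log(U+\delta)|^2\le4\int_{\Sigma_1}|\nabla\chi|^2=72R_{n-2}.
\]
On each of the six squares of generation $2$ in $\Pi$, let $u$ be the rotated copy of $h_{n-2}$ that equals $0$ at the bottom and $1$ at the top. This function is continuous and has energy $6/R_{n-2}$.

Let $a<t<b$, and let $O$ be a component of $\Pi\cap\{U>t\}$ that meets $\{y=1/6\}$. It must reach a horizontal side of $\Pi$, for otherwise $(U-t)\one_O$ would be a non-zero test function of zero energy. By symmetry it reaches both. The same holds for $\{U<t\}$. No curve joining the vertical sides of $\Pi$ can then avoid $\{U=t\}$, so this level set has a connected subset joining the horizontal sides.

For almost every $t$, the level set is a smooth curve that avoids the closed holes. Hence $\int_{\Pi\cap\{U=t\}}|\nabla u|\,d\mathcal H^1\ge1$. The coarea formula and the Cauchy-Schwarz inequality give
\[
\log\frac{b+\delta}{a+\delta}\le\int_{\Pi\cap K_n}|\nabla u|\,|\nabla\log(U+\delta)|\le\sqrt{6\cdot72}<21 ,
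\]
and we let $\delta\to0$.

\emph{Step 3: iteration.} By Steps 1 and 2, there is $\zeta<1/2$ such that $V_n\le\zeta/2$ on $\{y=1/6\}$ for every $n\ge2$. Let $b_k$ be the maximum of $V_n$ on $\{y=3^{-k}/2\}$. The maximum principle gives $V_n\le2b_kV_{n,k}$ on the lower half of $\Sigma_k$. Hence $b_{k+1}\le\zeta b_k$ for $k\le n-2$. Finally, $V_n(1/2,3^{-k})\le b_{k-1}$ for $k\ge1$, again by the maximum principle.
\end{proof}

For $v\in\{0,2\}^k$, let $Q_v$ be the square of generation $k$ that is centered on $\{x=1/2\}$ and whose lower side has height $\sum_iv_i3^{-i}$. Let $z_v$ be its lower left corner and $z_v'$ the midpoint of its lower side. Both points belong to $X$.

\begin{lemma}\label{L:neck}
There are $j\ge1$ and $\vartheta>1/2$ with the following property. For every $k\in1+j\mathbb N$ and $n\ge k$, some $v\in\{0,2\}^k$ with $v_1=0$ satisfies
\[
h_n(z_v')-h_n(z_v)\ge c\,(\vartheta/\rho)^k .
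\]
\end{lemma}

\begin{proof}
The function $g_n=1-2h_n$ vanishes on $\{x=1/2\}$ and is non-negative to the left of this line. For $|v|\le n$, let $\omega_n(v)\ge0$ be the flux of $R_n\nabla h_n$ across $Q_v\cap\{x=1/2\}$. Then $\omega_n(\emptyset)=1$ and $\omega_n(0)=1/2$, and $\omega_n(v)=\omega_n(v0)+\omega_n(v2)$ for $|v|<n$. Moreover $\omega_n(0^k)=V_n(1/2,3^{-k})$.

Let $|v|=k$ and $v_1=0$. Denote by $m_-$ and $m_+$ the minimum and the maximum of $g_n$ on the left side of $Q_v$. That side is at distance $3^{-k}/2$ from $\{x=1/2\}$, so the uniform Harnack inequality gives $m_+\le Cm_-$.

Both horizontal sides of $Q_v$ lie on the boundary of $K_n$, where $g_n$ satisfies the Neumann condition. After rescaling $Q_v$ to the unit square, the maximum principle therefore places $g_n$ between $m_-g_{n-k}$ and $m_+g_{n-k}$ on the left half. Comparing normal derivatives on the middle line, we find for $|w|\le n-k$ that
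\[
m_-\frac{\omega_{n-k}(w)}{R_{n-k}}\le\frac{\omega_n(vw)}{R_n}\le m_+\frac{\omega_{n-k}(w)}{R_{n-k}} .
\]
Using this for a general $w$ and for the empty word, we obtain
\begin{equation}\label{quasi}
\omega_n(vw)\le C\,\omega_n(v)\,\omega_{n-k}(w),\qquad m_-\ge c\,\rho^{-k}\omega_n(v).
\end{equation}

By Lemma~\ref{L:wall} and \eqref{quasi}, we can fix $j$ such that $\omega_n(v0^j)\le2^{-j-1}\omega_n(v)$ whenever $v_1=0$ and $|v|+j\le n$. One of the other $2^j-1$ words $w$ of length $j$ then satisfies
\[
\omega_n(vw)\ge\vartheta^j\omega_n(v),\qquad\text{where}\quad\vartheta^j=\frac{1-2^{-j-1}}{2^j-1}>2^{-j}.
\]
Starting from the word $0$ and iterating, we find $v$ of length $k$ with $\omega_n(v)\ge\frac12\vartheta^{k-1}$. Since $h_n(z_v')-h_n(z_v)\ge m_-/2$, the lemma follows from \eqref{quasi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:fail}]
Let $\Omega=[\frac13,\frac23]\times[0,\frac13]$ and $\Omega'=[\frac18,\frac78]\times[0,\frac34]$. By the uniform Harnack inequality, the restrictions of the $h_n$ to $K_n\cap\Omega'$ have a common modulus of continuity. Extend them to $\Omega'$ with the same modulus and with values in $[0,1]$. Passing to a further subsequence of the one defining $W$, we may assume that they converge uniformly on $\Omega'$ to a function $h$.

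For each $k\in1+j\mathbb N$, one of the finitely many words of length $k$ satisfies the conclusion of Lemma~\ref{L:neck} for infinitely many $n$ in this subsequence. For that word $v$,
\begin{equation}\label{jump}
h(z_v')-h(z_v)\ge c\,(\vartheta/\rho)^k,\qquad z_v,z_v'\in X\cap\Omega,\qquad d(z_v,z_v')\le3^{-k}.
\end{equation}

Let $\chi$ be a continuous function on the closed positive quadrant, with values in $[0,1]$, supported in $\Omega'$ and equal to $1$ within distance $1/8$ of $\Omega$. Put $f=\chi h$. For $z\in X\cap\Omega$, optional stopping gives
\[
\big|\mathbb E_z[(\chi h_n)(W^n_t)]-h_n(z)\big|\le\mathbb P_z\Big(\sup_{s\le t}d(W^n_s,z)\ge\tfrac18\Big).
\]
The event on the right is closed in path space, so we can let $n\to\infty$. This gives
\[
|P_tf(z)-h(z)|\le C\exp\big(-ct^{-1/(d_W-1)}\big).
\]

Suppose that \eqref{wBE} holds for $t<t_0$. Take $t=3^{-\delta kd_W}$ with $0<\delta<1$. For large $k$, \eqref{jump} yields
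\[
c\,(\vartheta/\rho)^k\le C\,3^{-k\kappa(1-\delta)}+C\exp(-c\,3^{\delta k}).
\]
Letting $k\to\infty$ and then $\delta\to0$, we obtain $\kappa\le\kappa_0$, where $\kappa_0=\log(\rho/\vartheta)/\log3$. Since $\vartheta>1/2$, we have $\kappa_0<\log(2\rho)/\log3=d_W(1-\alpha_1)$.
\end{proof}

\subsection{Consequences and open questions}

On the standard carpet, Theorems~\ref{T:lower} and~\ref{T:fail} show that the supremum $\kappa_*$ of the exponents for which $wBE(\kappa)$ holds satisfies
\[
d_W-d_H<\kappa_*<d_W-d_H+d_{tH}-1 .
\]
We do not know its value, nor whether the second inequality is strict for every generalized carpet other than the full cube.

In \cite[Section 5.3]{AB}, the conjectured value of $\alpha_1$ is combined with the formula $\alpha_p=(1-\frac2p)(1-\alpha_1)+\frac1p$ to predict the Morrey exponents of the standard carpet. This formula is false for large $p$. Indeed, $d_W\alpha_p\ge1$ by \eqref{alpha}, whereas the formula would make $d_W\alpha_p$ tend to $\log(2\rho)/\log3$, which is less than $1$ by Lemma~\ref{L:res}. Our results do not decide whether the value predicted there for the continuity exponent $\delta_\E=\inf\{p:W^{1,p}(\E)\subset C^0(X)\}$ is correct.

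\begin{thebibliography}{99}
\small

\bibitem{AB} P.~Alonso Ruiz and F.~Baudoin, \emph{Gagliardo-Nirenberg, Trudinger-Moser and Morrey inequalities on Dirichlet spaces}, J. Math. Anal. Appl. 497 (2021); arXiv:2001.06157.

\bibitem{ABC} P.~Alonso Ruiz, F.~Baudoin and L.~Chen, \emph{Weak monotonicity, critical exponents, and Gagliardo-Nirenberg inequalities on weighted graphs}, arXiv:2611.34017.

\bibitem{I} P.~Alonso Ruiz, F.~Baudoin, L.~Chen, L.~Rogers, N.~Shanmugalingam and A.~Teplyaev, \emph{Besov class via heat semigroup on Dirichlet spaces I: Sobolev type inequalities}, J. Funct. Anal. 278 (2020).

\bibitem{III} P.~Alonso Ruiz, F.~Baudoin, L.~Chen, L.~Rogers, N.~Shanmugalingam and A.~Teplyaev, \emph{Besov class via heat semigroup on Dirichlet spaces III: BV functions and sub-Gaussian heat kernel estimates}, Calc. Var. Partial Differential Equations 60 (2021); arXiv:1903.10078.

\bibitem{AE} R.~Anttila and S.~Eriksson-Bique, \emph{The combinatorial Loewner property and super-multiplicativity inequalities for symmetric self-similar metric spaces}, preprint.

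\bibitem{BCLS} D.~Bakry, T.~Coulhon, M.~Ledoux and L.~Saloff-Coste, \emph{Sobolev inequalities in disguise}, Indiana Univ. Math. J. 44 (1995).

\bibitem{BBE} R.~Balka, Z.~Buczolich and M.~Elekes, \emph{A new fractal dimension: the topological Hausdorff dimension}, Adv. Math. 274 (2015).

\bibitem{BB89} M.~T.~Barlow and R.~F.~Bass, \emph{The construction of Brownian motion on the Sierpinski carpet}, Ann. Inst. H. Poincar\'e Probab. Statist. 25 (1989).

\bibitem{BB90} M.~T.~Barlow and R.~F.~Bass, \emph{On the resistance of the Sierpi\'nski carpet}, Proc. Roy. Soc. London Ser. A 431 (1990).

\bibitem{BB92} M.~T.~Barlow and R.~F.~Bass, \emph{Transition densities for Brownian motion on the Sierpinski carpet}, Probab. Theory Related Fields 91 (1992).

\bibitem{BB99} M.~T.~Barlow and R.~F.~Bass, \emph{Brownian motion and harmonic analysis on Sierpinski carpets}, Canad. J. Math. 51 (1999).

\bibitem{BBKT} M.~T.~Barlow, R.~F.~Bass, T.~Kumagai and A.~Teplyaev, \emph{Uniqueness of Brownian motion on Sierpi\'nski carpets}, J. Eur. Math. Soc. 12 (2010).

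\bibitem{BCCK} F.~Baudoin, H.~Chen, L.~Chen and S.~Kj{\ae}rsgaard, \emph{Intermittency for the parabolic Anderson model on spaces with sub-Gaussian heat kernel estimates}, arXiv:2610.20421.

\bibitem{BK} M.~Bourdon and B.~Kleiner, \emph{Combinatorial modulus, the combinatorial Loewner property, and Coxeter groups}, Groups Geom. Dyn. 7 (2013).

\bibitem{Car} L.~Carleson, \emph{On the support of harmonic measure for sets of Cantor type}, Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985).

\bibitem{Dav} E.~B.~Davies, \emph{Non-Gaussian aspects of heat kernel behaviour}, J. London Math. Soc. 55 (1997).

\bibitem{GYZ} J.~Gao, Z.~Yu and J.~Zhang, \emph{Heat kernel-based $p$-energy norms on metric measure spaces}, arXiv:2303.10414.

\bibitem{GP} L.~R.~Gibson and M.~Pivarski, \emph{Isoperimetric profiles on the pre-fractal Sierpinski carpet}, Fractals 18 (2010).

\bibitem{GS} V.~Gladkova and V.~Shum, \emph{Separation profiles of graphs of fractals}, arXiv:1810.08792.

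\bibitem{Kig} J.~Kigami, \emph{Resistance forms, quasisymmetric maps and heat kernel estimates}, Mem. Amer. Math. Soc. 216 (2012).

\bibitem{KZ} S.~Kusuoka and X.~Y.~Zhou, \emph{Dirichlet forms on fractals: Poincar\'e constant and resistance}, Probab. Theory Related Fields 93 (1992).

\bibitem{Mur} M.~Murugan, \emph{Poincar\'e inequalities on generalized Sierpi\'nski carpets}, arXiv:2612.16067.

\bibitem{MS} M.~Murugan and R.~Shimizu, \emph{First-order Sobolev spaces, self-similar energies and energy measures on the Sierpi\'nski carpet}, arXiv:2308.06232.

\bibitem{Stu} K.-T.~Sturm, \emph{Analysis on local Dirichlet spaces III. The parabolic Harnack inequality}, J. Math. Pures Appl. 75 (1996).

\bibitem{Yang} M.~Yang, \emph{Korevaar-Schoen spaces on Sierpi\'nski carpets}, arXiv:2306.09900.

\end{thebibliography}

\end{document}
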